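\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\vcd}{\textsc{vcd}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Realising VCD for barbed graphs]{A short route to the VCD of untwisted automorphism groups for barbed graphs}
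\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Corrigan states that, for a spiky and barbed graph~$\Gamma$, the virtual cohomological dimension of the untwisted group~$U(A_\Gamma)\leq\Out(A_\Gamma)$ is the principal rank of~$\Gamma$, and that a~$U(A_\Gamma)$-complex realises this dimension. We give a short proof which does not need spikiness. For connected graphs it consists of one radial projection in the spine of untwisted Outer space and one exchange lemma for partitions. Disconnected graphs are then reduced to their components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

The \emph{right-angled Artin group}~$A_\Gamma$ of a finite simplicial graph~$\Gamma$ is generated by the vertices of~$\Gamma$, subject to the relations that adjacent vertices commute. Graph automorphisms, inversions, folds and partial conjugations generate the \emph{untwisted subgroup}~$U(A_\Gamma)\leq\Out(A_\Gamma)$.

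Charney--Stambaugh--Vogtmann~\cite{CSV17} built a contractible complex~$K_\Gamma$, the \emph{spine}, on which~$U(A_\Gamma)$ acts properly and cocompactly. Millard--Vogtmann~\cite{MV21} found a free abelian subgroup of~$U(A_\Gamma)$ whose rank is the \emph{principal rank}~$M(L)$ of~$\Gamma$. Therefore
\[M(L)\leq\vcd(U(A_\Gamma))\leq\dim K_\Gamma.\]
The main theorem of Corrigan~\cite[Theorem~A]{Cor25} says that the lower bound is attained, and is realised by a complex, when~$\Gamma$ satisfies two conditions called \emph{spiky} and \emph{barbed}. We prove this using only the second condition (\emph{Definition~\ref{def:barbed}}).

\begin{mainthm}[\ref{cor:connected}, \ref{thm:disconnected}]\label{thm:A}
If~$\Gamma$ is barbed, then~$\vcd(U(A_\Gamma))=M(L)$, and~$U(A_\Gamma)$ acts properly and cocompactly on a contractible CW complex of dimension~$M(L)$.
\end{mainthm}

\subsection{Strategy of proofs}

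Cubes of~$K_\Gamma$ are described by compatible sets of \emph{$\Gamma$-Whitehead partitions}, each partition being principal or non-principal. Call a compatible set \emph{critical} if each of its non-principal members is incompatible with some non-principal partition that is compatible with all of its principal members. For connected graphs, \emph{Theorem~\ref{thm:A}} follows from two statements.

\begin{mainthm}[\ref{thm:retract}, \ref{thm:count}]\label{thm:B}\leavevmode
\begin{enumerate}[(i)]
\item Let~$\Gamma$ be any graph whose critical sets have size at most~$d$. Then~$K_\Gamma$ is equivariantly homotopy equivalent to a proper cocompact~$U(A_\Gamma)$-complex of dimension at most~$d$.
\item If~$\Gamma$ is connected and barbed, then its critical sets have size at most~$M(L)$.
\end{enumerate}
\end{mainthm}

For (i), we group together the cubes that have the same bottom vertex and the same principal directions. Either such a group has dimension at most~$d$, or a radial projection pushes it into the part of the spine already built. For (ii), we trade the non-principal members of a critical set for equally many principal partitions, each given by an explicit formula.

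\subsection{Context}

Millard--Vogtmann~\cite[\S7]{MV21} introduced barbed graphs, and used free faces to lower the dimension of the spine by one. Corrigan extends their method by means of \emph{hugged} partitions, two key lemmas about them, a triple induction over cubes, and an iterated search for a hugged partition in any set of size greater than~$M(L)$~\cite[\S\S4--5]{Cor25}.

We use no result of~\cite{Cor25}, but we owe two ideas to these papers. Trading non-principal partitions for principal ones appears in both. The definition of a critical set was suggested by Corrigan's first key lemma, which says that a hugged partition is compatible with every non-principal partition that is compatible with those hugging it. We work with this property directly, and so never define hugging. We also replace a sequence of collapses by cancellation and reattachment, as in discrete Morse theory~\cite{For98}. Nothing then has to be a free face, which removes the second key lemma, the triple induction and spikiness. Our complex is not presented as a subcomplex of the spine, so we do not recover the intermediate statement~\cite[Theorem~D(i)]{Cor25}; see \emph{Remark~\ref{rem:reattach}}.

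Corrigan's theorem is stated for graphs that need not be connected. Its proof uses the fact that partitions with inequivalent bases at distance at least three are compatible, which can fail for disconnected graphs. For example, the path~$a,b,c,d$ together with an isolated vertex~$e$ is spiky and barbed, yet the partitions with sides~$\{a,e\}$ and~$\{d,e\}$ are incompatible. We therefore treat disconnected graphs separately, in a section which has no counterpart in~\cite{Cor25}. It adapts a computation of Day--Sale--Wade~\cite[\S3]{DSW21}.

\subsection*{Organisation}

Definitions and quoted results are in~\S\ref{sec:prelim}. The two parts of \emph{Theorem~\ref{thm:B}} are proved in~\S\ref{sec:retract} and~\S\ref{sec:count}, which settles the connected case. Disconnected graphs occupy~\S\ref{sec:disconnected}.

\section{The untwisted spine and known results}\label{sec:prelim}

Write~$V$ for the vertex set of~$\Gamma$ and~$U$ for~$U(A_\Gamma)$. The link~$\lk(v)$ is the set of neighbours of~$v$, and~$\st(v)=\lk(v)\cup\{v\}$. For a set or subgraph~$S$ of~$\Gamma$, let~$S^\pm$ consist of its vertices and their inverses.

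\begin{definition}\label{def:barbed}
A vertex~$u$ is \emph{principal} if there is no vertex~$m$ with~$\lk(u)\subsetneq\lk(m)$. The graph~$\Gamma$ is \emph{barbed} if~$\lk(u)\subsetneq\lk(m)$ whenever~$u$ is non-principal and~$m$ is at distance two from~$u$.
\end{definition}

\subsection{$\Gamma$-Whitehead partitions}

A \emph{side based at}~$m\in V$ is a set~$P\subseteq V^\pm\setminus\lk(m)^\pm$ such that
\begin{itemize}
\item $P$ contains exactly one of~$m$ and~$m^{-1}$;
\item if~$C$ is a component of~$\Gamma\setminus\st(m)$ with more than one vertex, then~$P$ contains or misses~$C^\pm$.
\end{itemize}
The complement~$\ol P$ of~$P$ in~$V^\pm\setminus\lk(m)^\pm$ is also a side based at~$m$. The pair~$\calP=\{P,\ol P\}$ is a \emph{$\Gamma$-Whitehead partition}, or just a \emph{partition}, if both sides have at least two elements. All bases of a partition have the same link, and the partition is \emph{principal} if they are principal.

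Two partitions are \emph{compatible} if their bases are adjacent or if a side of one misses a side of the other. We apply the same term to any side~$P$, by way of the pair~$\{P,\ol P\}$. In particular, a one-element side is compatible with everything. A \emph{compatible set} is a set of pairwise compatible partitions. The \emph{principal rank}~$M(L)$ is the largest size of a compatible set of principal partitions.

\begin{lemma}[{\cite[Lemma~3.4]{CSV17}}]\label{lem:nest}
If~$P$ and~$R$ are disjoint sides whose bases are not adjacent, then~$P\subseteq\ol R$.
\end{lemma}

\begin{proof}
Let~$P$ and~$R$ be based at~$m$ and~$n$. If the conclusion fails, then~$P$ contains a neighbour~$x$ of~$n$, or its inverse. The edge from~$x$ to~$n$ then lies in~$\Gamma\setminus\st(m)$. So~$P$ contains both~$n$ and~$n^{-1}$, and hence meets~$R$.
\end{proof}

\begin{definition}
For a compatible set~$\Sigma$ of principal partitions, let~$N(\Sigma)$ be the set of non-principal partitions compatible with every member of~$\Sigma$. A compatible set~$\Sigma\sqcup\Theta$ with~$\Theta\subseteq N(\Sigma)$ is \emph{critical} if each member of~$\Theta$ is incompatible with some member of~$N(\Sigma)$.
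\end{definition}

\subsection{The spine}\label{subsec:spine}

We need the following facts from~\cite{CSV17}; see also~\cite[\S3]{MV21} and~\cite[\S\S2--3]{BCV23}.
\begin{enumerate}[(K1)]
\item Each compatible set~$\Pi$ determines a cube complex~$\mathbb S^\Pi$, and such complexes are called \emph{$\Gamma$-complexes}. The hyperplanes of~$\mathbb S^\Pi$ are labelled bijectively by~$V\sqcup\Pi$. Two of them cross exactly when their labels have adjacent bases, a vertex being its own base.
\item The spine~$K_\Gamma$ is the realisation of a poset of marked~$\Gamma$-complexes. Each element lies above a minimal one, called a \emph{marked Salvetti}. The elements above a given marked Salvetti form a copy of the poset of compatible sets, in which~$\Pi$ has underlying complex~$\mathbb S^\Pi$. Thus the intervals~$[X,Y]$ give~$K_\Gamma$ the structure of a cube complex.
\item The spine is contractible, and~$U$ acts on it properly and cocompactly by changing markings.
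\end{enumerate}

\begin{theorem}[{\cite[Theorem~4.25]{MV21}}]\label{thm:MV}
The group~$U$ contains a free abelian subgroup of rank~$M(L)$.
\end{theorem}

The group~$U$ is virtually torsion-free~\cite{CV09}, and~$\vcd(U)$ is at most the dimension of any contractible proper~$U$-complex~\cite[VIII.11.1]{Bro82}. To prove \emph{Theorem~\ref{thm:A}}, it therefore suffices to find a contractible~$U$-space that is~$M(L)$-small in the following sense.

\begin{definition}
A~$U$-space is \emph{$d$-small} if it is~$U$-homotopy equivalent to a proper cocompact~$U$-CW complex of dimension at most~$d$. A~$U$-CW pair is \emph{$d$-small} if it is~$U$-homotopy equivalent, as a pair, to a proper cocompact~$U$-CW pair of dimension at most~$d$.
\end{definition}

\begin{lemma}\label{lem:glue}
If a~$d$-small pair~$(Z,Z_0)$ is attached to a~$d$-small space~$Y$ along a~$U$-map~$Z_0\to Y$, then the result is~$d$-small.
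\end{lemma}

\begin{proof}
The~$U$-homotopy type of the result does not change when we replace~$Y$ and~$(Z,Z_0)$ by equivalent objects, or homotope the attaching map. Replace them by their small models, and make the attaching map cellular. (See~\cite[\S2]{Luc89} for these standard facts.)
\end{proof}

\section{The retraction}\label{sec:retract}

In this section~$\Gamma$ is arbitrary.

\begin{theorem}\label{thm:retract}
If every critical set has size at most~$d$, then~$K_\Gamma$ is~$d$-small.
\end{theorem}

\begin{proof}
\textbf{Step 1: a filtration.} For a~$\Gamma$-complex~$X$, let~$h(X)$ be its number of hyperplanes, and let~$p(X)$ be the number whose label is principal. By (K1), a hyperplane has a non-principal label exactly when the hyperplanes crossing it form a proper subset of those crossing some other hyperplane. So~$p(X)$ does not depend on the labelling.

Give the cube~$[X,Y]$ the \emph{height}~$p(Y)-h(X)$. Height is~$U$-invariant, takes finitely many values, and does not increase on passing to a face. Let~$K_{\leq j}$ be the subcomplex of cubes of height at most~$j$. We show by induction, starting from the empty complex, that each~$K_{\leq j}$ is~$d$-small.

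\textbf{Step 2: pieces.} Let~$[X,Y]$ have height~$j$. Choose a marked Salvetti below~$X$, and use (K2) to write~$X=\Pi$ and~$Y=\Pi\sqcup\Sigma\sqcup\Theta$, where the members of~$\Sigma$ are principal and those of~$\Theta$ are not. Then~$Z=\Pi\sqcup\Sigma$ is the least element of~$[X,Y]$ with~$p(Z)=p(Y)$, so it is independent of the choice. Call~$[X,Z]$ the \emph{root} of~$[X,Y]$, and call the union~$F$ of all cubes with this root a \emph{piece} of height~$j$.

Let~$N\subseteq N(\Sigma)$ consist of the non-principal partitions outside~$\Pi$ that are compatible with~$\Pi\sqcup\Sigma$. With~$X$ as origin,
\[F=\{x\in[0,1]^{\Sigma\sqcup N} : \text{the support of~$x$ is a compatible set}\}.\]
A cube in~$F$ has height~$j$ if and only if it contains~$[X,Z]$, and in that case its root is~$[X,Z]$. Hence~$K_{\leq j}$ is obtained from~$K_{\leq j-1}$ by attaching the pieces~$F$ of height~$j$, disjointly, along
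\[\partial F=\{x\in F : x_i=1\text{ for some }i,\text{ or }x_i=0\text{ for some }i\in\Sigma\}.\]

Let~$H$ be the set of members of~$N$ that are compatible with all of~$N$. If~$H$ is empty, then~$\Sigma\sqcup\Theta$ is critical for every compatible~$\Theta\subseteq N$, so~$\dim F\leq d$.

\textbf{Step 3: radial projection.} Suppose that~$H$ is non-empty. Let~$c\in\mathbb R^{\Sigma\sqcup N}$ have coordinates~$\frac12$ on~$\Sigma$, $-1$ on~$H$, and~$0$ on~$N\setminus H$. For~$x\in F$, put
\[\mu(x)=\max_i\frac{|x_i-c_i|}{1-c_i}.\]
Then~$\frac12\leq\mu(x)\leq1$, and~$\mu(x)=1$ exactly when~$x\in\partial F$. Move~$x$ along the path
\[c+\lambda(x-c),\qquad 1\leq\lambda\leq1/\mu(x).\]
The coordinates stay in~$[0,1]$. The support can only gain members of~$\Sigma\cup H$, so it stays compatible. Thus the path lies in~$F$, and we have a strong deformation retraction of~$F$ onto~$\partial F$.

The coordinates of~$F$ correspond to its edges at~$X$. Among these, $\Sigma$ indexes the edges of the root, and~$H$ indexes the other edges that span a square of~$F$ with all the rest. So the retractions involve no choices, and together they are~$U$-equivariant. They retract~$K_{\leq j}$ onto the union of~$K_{\leq j-1}$ with finitely many orbits of pieces of dimension at most~$d$. This union is~$d$-small by \emph{Lemma~\ref{lem:glue}}.
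\end{proof}

\begin{remark}\label{rem:reattach}
The reattachment in \emph{Lemma~\ref{lem:glue}} is needed. Let~$\Gamma$ be the path~$b_1,a_1,v,a_2,b_2$ with a leaf~$u$ attached at~$v$. Let~$\calP$, $\calR$ and~$\calQ$ have sides~$\{a_1,u\}$, $\{a_1,u,u^{-1}\}$ and~$\{u\}\cup\{a_1,b_1\}^\pm$. Then~$N(\{\calP\})=\{\calQ\}$ and~$N(\{\calP,\calR\})=\emptyset$. So the square~$[\emptyset,\{\calP,\calR\}]$ is kept, while its edge~$[\emptyset,\{\calP\}]$ is pushed away. The description of surviving cubes in~\cite[\S4.5]{Cor25} also includes this square and excludes this edge, so as written it does not define a subcomplex.
\end{remark}

\section{Realising virtual cohomological dimension}\label{sec:count}

Throughout this section~$\Gamma$ is connected and barbed.

Fix a non-principal vertex~$u$, and let~$D$ be the set of vertices at distance two from~$u$. Each~$m\in D$ has~$\lk(u)\subsetneq\lk(m)$. It is principal, since otherwise barbedness would give the reverse inclusion too. Each component~$C$ of~$\Gamma\setminus\st(u)$ meets~$D$, by connectedness, and hence has more than one vertex. Call the sets~$C^\pm$ \emph{blocks}.

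A \emph{$u$-side} is a side based at~$u$ and containing~$u$. It consists of~$u$ and some blocks, and its opposite side consists of~$u^{-1}$ and the other blocks. Two~$u$-sides are compatible exactly when they are nested.

\begin{lemma}\label{lem:basic}
Let~$\calT$ be a partition based at~$t\neq u$, and let~$A$ be a~$u$-side.
\begin{enumerate}[(i)]
\item Suppose~$t\notin\lk(u)$. Then~$\calT$ is compatible with~$A$ if and only if whichever of~$A,\ol A$ omits~$t$ lies in a side of~$\calT$.
\item If~$t\notin\lk(u)\cup D$, then a side of~$\calT$ lies in the block containing~$t$.
\item If~$\calT$ is non-principal, then it is compatible with~$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Whichever of~$A,\ol A$ contains~$t$ also contains~$t^{-1}$, and so meets both sides of~$\calT$. Apply \emph{Lemma~\ref{lem:nest}} to the other one.

(ii) Let~$C^\pm$ be that block. The graph~$\Gamma\setminus C$ is connected, has more than one vertex, and misses~$\st(t)$. So~$(\Gamma\setminus C)^\pm$ lies in one side of~$\calT$, and the other side lies in~$C^\pm$.

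(iii) Here~$t\notin D$, so either~$t$ is adjacent to~$u$ or (ii) applies.
\end{proof}

Let~$\Sigma$ be a compatible set of principal partitions, and let~$\calL$ be the set of~$u$-sides compatible with all of~$\Sigma$. Its least element is~$\{u\}$.

The set~$\calL$ is closed under intersection. Indeed, let~$A,A'\in\calL$, and let~$\calT\in\Sigma$ be based at~$t\notin\lk(u)$; we check the criterion of \emph{Lemma~\ref{lem:basic}}(i). If one of~$A,A'$ omits~$t$, then it lies in a side of~$\calT$, and so does~$A\cap A'$. Otherwise~$\ol A$ and~$\ol{A'}$ both lie in the side of~$\calT$ containing~$u^{-1}$, and so does their union~$\ol{A\cap A'}$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let~$A\subsetneq B$ be members of~$\calL$ with no member strictly between them. Suppose that some~$B'\in\calL$ is not nested with~$B$. Then there is a principal partition~$\calP\notin\Sigma$, with a side~$P$ satisfying~$A\subsetneq P\subseteq B$, which is compatible with all of~$\Sigma$ and with every member of~$N(\Sigma)$ not based at~$u$.
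\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{if~$\calT\in\Sigma$ has a base~$t\in B\setminus A$, then~$A\cup\ol B$ lies in one side of~$\calT$.}

By \emph{Lemma~\ref{lem:basic}}(i), $A$ lies in the side of~$\calT$ containing~$u$, and~$\ol B$ lies in the side containing~$u^{-1}$. We show that these sides coincide. If~$t\notin B'$, then~$B'$ lies in the first side, and it meets~$\ol B$. If~$t\in B'$, then~$\ol{B'}$ lies in the second side. It meets~$A$, since otherwise~$A\subsetneq B\cap B'\subsetneq B$.

\textbf{Step 2:} \emph{definition of~$\calP$.}

Consider the sides of those members of~$\Sigma$ that have a base in~$D$, together with the one-element sides~$\{m\}$ for~$m\in D$. Since every block meets~$D$, some of these lie in~$B\setminus A$. Among those that do, let~$R$ be maximal under inclusion, and let~$m\in D$ be a base of~$R$. Put
\[P=A\cup R.\]
As~$\lk(u)\subseteq\lk(m)$ and~$m\notin A$, the vertex~$u$ is isolated in~$\Gamma\setminus\st(m)$, and each block in~$A$ comes from a component of~$\Gamma\setminus\st(m)$. So~$P$ is a side based at~$m$, with~$\ol P\subseteq\ol A\cap\ol R$. The pair~$\calP=\{P,\ol P\}$ separates~$m$ from~$m^{-1}$ and~$u$ from~$u^{-1}$. It is therefore a principal partition, and by Step~1 it is not in~$\Sigma$.

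\textbf{Step 3:} \emph{compatibility.}

Let~$\calT\in\Sigma\cup N(\Sigma)$ be based at~$t\neq u$. It is compatible with~$R$, and also with~$A$ and~$B$ (by \emph{Lemma~\ref{lem:basic}}(iii) if it is non-principal). We may assume that~$t\notin\lk(m)$, and hence that~$t\notin\lk(u)$. If~$t\in A$, then~$\ol P\subseteq\ol A$ lies in a side of~$\calT$. If~$t\in\ol B$, then~$P\subseteq B$ lies in a side of~$\calT$. In both cases we are done.

Now let~$t\in B\setminus A$. We claim that~$\calT$ has a side~$T\subseteq B\setminus A$ which misses~$R$ or~$\ol R$. This suffices, because~$T$ then misses~$P$ or~$\ol P$. For any side~$T\subseteq B\setminus A$ of~$\calT$ we have~$u\in\ol T\cap\ol R$. So compatibility with~$R$ gives the claim, unless~$\ol T\cap R=\emptyset$.
\begin{itemize}
\item If~$t\in D$, then~$\calT\in\Sigma$ and~$\lk(u)\subseteq\lk(t)$, so Step~1 provides a side~$T\subseteq B\setminus A$. If~$\ol T\cap R=\emptyset$, then~$R\subseteq T$ by \emph{Lemma~\ref{lem:nest}}. By maximality~$T=R$, which misses~$\ol R$.
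\item If~$t\notin D$, then \emph{Lemma~\ref{lem:basic}}(ii) provides a side~$T\subseteq B\setminus A$. A path of length two from~$u$ to~$m$ avoids~$\st(t)$. So~$\ol T$ contains~$m$ and~$m^{-1}$ along with~$u$, and it meets~$R$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:count}
Every critical set~$\Sigma\sqcup\Theta$ has size at most~$M(L)$.
\end{theorem}

\begin{proof}
We induct on~$|\Theta|$. The case~$\Theta=\emptyset$ is the definition of~$M(L)$. Otherwise, let~$u$ be a base of a member of~$\Theta$. The members of~$\Theta$ based at~$u$ have~$u$-sides~$B_1\subsetneq\dots\subsetneq B_s$. Extend these to a maximal chain in~$\calL$, and let~$A_i$ be the predecessor of~$B_i$ in that chain.

By criticality, each~$B_i$ is incompatible with a member of~$N(\Sigma)$, which is based at~$u$ by \emph{Lemma~\ref{lem:basic}}(iii). So \emph{Lemma~\ref{lem:exchange}} gives principal partitions~$\calP_i\notin\Sigma$ with~$A_i\subsetneq P_i\subseteq B_i$. The sides~$P_i$ contain~$u$ and are strictly nested, so the~$\calP_i$ are distinct and pairwise compatible.

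Put~$\Sigma'=\Sigma\cup\{\calP_1,\dots,\calP_s\}$, and let~$\Theta'$ consist of the members of~$\Theta$ not based at~$u$. By \emph{Lemma~\ref{lem:exchange}}, $\Sigma'$ is a compatible set, and~$N(\Sigma')$ contains every member of~$N(\Sigma)$ not based at~$u$. By \emph{Lemma~\ref{lem:basic}}(iii), these include every member of~$N(\Sigma)$ that is incompatible with a member of~$\Theta'$. Thus~$\Sigma'\sqcup\Theta'$ is critical. It has the same size as~$\Sigma\sqcup\Theta$, and~$|\Theta'|<|\Theta|$.
\end{proof}

Together with \emph{Theorems~\ref{thm:retract}} and~\emph{\ref{thm:MV}}, this gives the following.

\begin{corollary}\label{cor:connected}
If~$\Gamma$ is connected and barbed, then~$K_\Gamma$ is~$M(L)$-small, and \emph{Theorem~\ref{thm:A}} holds for~$\Gamma$.
\end{corollary}

\section{Disconnected graphs}\label{sec:disconnected}

Let~$\Gamma$ be barbed and disconnected. If it has no edges, then every vertex is principal and~$\dim K_\Gamma=M(L)$. So suppose that it has~$k\geq1$ components~$\Gamma_1,\dots,\Gamma_k$ containing an edge, and~$l$ isolated vertices. Then~$A_\Gamma=A_1*\dots*A_k*F_l$, where now~$A_i=A_{\Gamma_i}$. A vertex of~$\Gamma_i$ is principal in~$\Gamma_i$ exactly when it is principal in~$\Gamma$, so each~$\Gamma_i$ is barbed.

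Let~$M_i$ be the principal rank of~$\Gamma_i$, let~$\omega_i$ be the largest size of a clique in~$\Gamma_i$, and let~$z_i$ be the number of vertices whose star is all of~$\Gamma_i$. Number the components so that~$\omega_1$ is largest, and put
\[n=k+2l,\qquad d=(n-2)\,\omega_1+\sum_{i=1}^k(M_i+\omega_i-z_i).\]

\begin{lemma}\label{lem:rank}
We have~$d\leq M(L)$.
\end{lemma}

\begin{proof}
For each~$i$, choose a compatible set of~$M_i$ principal~$\Gamma_i$-partitions, and a clique~$W_i\subseteq\Gamma_i$ of size~$\omega_i$. Replacing vertices by ones with larger links, we may assume that~$W_i$ consists of principal vertices.

If a chosen partition is based at~$m$, then~$W_i\setminus\lk(m)$ is a non-empty clique, so exactly one side~$P$ meets~$W_i$. Add~$(\Gamma\setminus\Gamma_i)^\pm$ to that side, to obtain a~$\Gamma$-partition. This preserves compatibility. Indeed, if~$P$ and~$P'$ are two such sides with non-adjacent bases, then they already meet: otherwise~$\ol{P'}\supseteq P$ would meet~$W_i$, by \emph{Lemma~\ref{lem:nest}}. The other three intersections of sides do not change.

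Next, list as~$S_1,\dots,S_{n-1}$ the sets~$\Gamma_{i'}^\pm$ for~$i'\neq i$ and the sets~$\{x\}$, $\{x^{-1}\}$ for~$x$ isolated. For each~$w\in W_i$, take the sides~$\{w\}\cup S_1\cup\dots\cup S_j$ based at~$w$, where~$1\leq j\leq n-1$ if~$i=1$, and~$j=n-1$ if~$i>1$. These define new partitions, except in the~$z_i$ cases where~$j=n-1$ and~$\st(w)=\Gamma_i$. Any two of them are nested or have adjacent bases. Each lies in every enlarged side~$P$ whose base is not adjacent to~$w$.

Finally, for~$i>1$ each partition constructed from~$\Gamma_i$ has a side inside~$\Gamma_i^\pm$. It is therefore compatible with all partitions based outside~$\Gamma_i$. Altogether we have a compatible set of~$d$ principal partitions.
\end{proof}

Let~$\Phi\leq\Out(A_\Gamma)$ be the \emph{Fouxe-Rabinovitch group}, whose elements act on each~$A_i$ by a conjugation. We quote four facts.
\begin{enumerate}[(F1)]
\item A finite-index subgroup of~$\Phi$ is generated by inversions, transvections and products of partial conjugations~\cite[Theorem~D]{DW19}. Every transvection in~$\Phi$ is a fold, so~$\Phi\cap U$ has finite index in~$\Phi$.
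\item The spine~$\calD$ of the Outer space of the free product~$A_1*\dots*A_k*F_l$ is a contractible simplicial complex. The group~$\Out(A_\Gamma)$ acts on it, and~$\Phi$ has finitely many orbits of simplices~\cite{GL07}. A~$j$-simplex is a chain of collapses~$T_0<\dots<T_j$ of minimal~$A_\Gamma$-trees with trivial edge stabilisers, whose non-trivial vertex stabilisers are the conjugates of the~$A_i$.
\item For such a simplex, let~$a_i\geq1$ be the valence in~$T_j/A_\Gamma$ of the vertex with group~$A_i$. Then~$\sum_i(a_i-1)\leq n-2-j$. The group of Dehn twists of~$T_j$, which is~$\prod_iA_i^{a_i}/Z(A_i)$ with each centre embedded diagonally, has finite index in the~$\Phi$-stabiliser of the simplex~\cite[Lemma~3.2 and its proof]{DSW21}.
\item The universal cover of a~$\Gamma_i$-complex is a CAT(0) cube complex of dimension~$\omega_i$~\cite{CSV17}. It splits as~$Y\times\mathbb R^{z_i}$, with~$Z(A_i)$ acting as a lattice of translations of the second factor. The isometries commuting with~$A_i$ are exactly the translations of that factor~\cite[Theorem~1.1 and~\S2.5]{Bre22}.
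\end{enumerate}

Recall that a model for~$\underline EG$ is a proper~$G$-CW complex in which each finite subgroup has contractible fixed set. Such models exist, and any two are~$G$-homotopy equivalent. Below we replace cells by models for their stabilisers, a standard device (see~\cite{Luc00}).

\begin{theorem}\label{thm:disconnected}
There is a contractible~$d$-small~$U$-space. Hence \emph{Theorem~\ref{thm:A}} holds for~$\Gamma$.
\end{theorem}

\begin{proof}
\textbf{Step 1: a cocompact action.} By \emph{Corollary~\ref{cor:connected}}, $K_{\Gamma_i}$ is equivariantly homotopy equivalent to a proper cocompact~$U(A_i)$-complex~$J_i$ of dimension~$M_i$. Identify isomorphic components, and make the same choices for them.

Each generator of~$U$ permutes the conjugacy classes of the~$A_i$ and induces untwisted outer isomorphisms between them. This gives a homomorphism~$\rho\colon U\to\big(\prod_iU(A_i)\big)\rtimes\mathfrak S$, where~$\mathfrak S$ permutes isomorphic components. Its kernel is~$\Phi\cap U$. Its image contains~$\prod_iU(A_i)$, since the generators of~$U(A_i)$ extend by the identity. Let~$U$ act on~$J=\prod_iJ_i$ through~$\rho$. By (F1) and (F2), the contractible complex~$J\times\calD$ has finitely many~$U$-orbits of product cells.

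\textbf{Step 2: stabilisers.} Let~$e$ be the product of a cell of~$J$ with a simplex~$T_0<\dots<T_j=T$, and let~$G$ be its stabiliser. Since~$\rho(G)$ is finite, $G$ is commensurable with the group of Dehn twists of~$T$. The group~$G$ fixes the centre of~$e$, and so fixes a point of~$\prod_iK_{\Gamma_i}$. Taking the top vertex of the simplex carrying each coordinate, we get a~$G$-invariant tuple~$(X_1,\dots,X_k)$ of marked complexes.

The space~$\mathcal X=\bigsqcup_iA_\Gamma\times_{A_i}\widetilde X_i$ has one component~$\mathcal X_v$ for each vertex~$v$ of~$T$ with non-trivial stabiliser. Consider the~$A_\Gamma$-equivariant functions that assign a point of~$\mathcal X_v$ to each oriented edge of~$T$ starting at such a vertex~$v$. They form a copy of~$\prod_i\widetilde X_i^{a_i}$. Write~$\widetilde X_i=Y_i\times\mathbb R^{z_i}$ as in (F4), and divide by the diagonal translations. The quotient is the CAT(0) space
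\[E=\prod_i\big(Y_i^{a_i}\times\mathbb R^{z_i(a_i-1)}\big).\]

An automorphism~$\alpha$ representing an element of~$G$ induces a unique~$\alpha$-equivariant automorphism of~$T$. It also induces an~$\alpha$-equivariant cubical automorphism of~$\mathcal X$, which by (F4) is unique up to these translations. So~$\alpha$ acts isometrically on~$E$, by conjugating functions. Inner automorphisms act trivially, and we obtain an action of~$G$.

Dehn twists act through the coordinatewise action of~$\prod_iA_i^{a_i}/Z(A_i)$, which is proper and cocompact. Hence the action of~$G$ is proper and cocompact. We triangulate~$E$ invariantly by subdividing the products of cubes with the Voronoi cells of an orbit in the Euclidean factor. Finite subgroups have non-empty convex fixed sets, so~$E$ is a model for~$\underline EG$. By (F3),
\[\dim e+\dim E\;\leq\;\sum_iM_i+j+\sum_i(a_i-1)\,\omega_i+\sum_i(\omega_i-z_i)\;\leq\;d.\]

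\textbf{Step 3: assembly.} The contractible space~$J\times\calD\times\underline EU$ is built by attaching one pair~$U\times_G\big((e,\partial e)\times\underline EU\big)$ for each orbit of cells, in order of dimension. Here~$e$ is regarded as a product of discs, whose factors~$G$ permutes. As a~$G$-space, $\underline EU$ is a model for~$\underline EG$, so it is~$G$-homotopy equivalent to~$E$. Each pair is therefore~$d$-small, and so is the whole space, by \emph{Lemma~\ref{lem:glue}}. The last assertion of the theorem now follows from \emph{Lemma~\ref{lem:rank}} and \emph{Theorem~\ref{thm:MV}}.
\end{proof}

\end{document}
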